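\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\full}{\rightrightarrows}
\newcommand{\one}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\nf}[1]{#1^{\mathsf{NF}}}
\newcommand{\dst}[1]{#1^{\mathsf{dst}}}
\newcommand{\live}{\mathrm{live}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lim}{\mathtt{Lim}}
\newcommand{\AST}{\ensuremath{\mathtt{AST}}}
\newcommand{\WCR}{\ensuremath{\mathtt{WCR}}}
\newcommand{\UN}{\ensuremath{\mathtt{UN}^\infty}}
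\newcommand{\CR}[1]{\ensuremath{\mathtt{CR}_{#1}}}
\newcommand{\FCR}[1]{\ensuremath{\mathtt{CR}^{\mathtt{flat}}_{#1}}}
\newcommand{\fjoin}{\downarrow_{\mathtt{flat}}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\half}{\tfrac12}
\newcommand{\third}{\tfrac13}
\newcommand{\fst}{\mathsf{fst}}

\title{Probabilistic Rewriting and Local Confluence:\\ on Newman's Lemma and Unique Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faggian proved that a confluent probabilistic rewrite system has a well-defined result, its greatest limit distribution. We determine how far this global hypothesis can be made local. When reducts are compared as \emph{multidistributions}, it suffices to join the peaks that rewrite only entries of probability above $\theta$, for any fixed $\theta<1$, with no termination assumption. One-step peaks suffice as soon as every infinite path has probability zero. In particular, almost sure termination and local confluence imply uniqueness of the limit, which answers a question of Faggian. When reducts are compared as \emph{distributions}, this implication is false, and we give criteria with optimal constants to replace it. A critical pair theorem follows.
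\end{abstract}

\section{Introduction}

\emph{Confluence} is the usual way to show that the outcome of a computation does not depend on the order of evaluation. It concerns all pairs of rewrite sequences, so one seldom checks it directly. For terminating systems, Newman's Lemma~\cite{New42} reduces it to \emph{local} confluence (\WCR), which concerns pairs of single steps. In term rewriting, local confluence reduces in turn to the joinability of critical pairs~\cite{KB70,Hue80}.

\emph{Probabilistic Rewriting}~\cite{BK02,BG06,ALY20} replaces the target of a step by a weighted list of outcomes, as in $c\to[\half c,\half\T]$. This system is almost surely terminating (\AST), yet it has an infinite path, and its result is only reached in the limit. If an element has several steps, then a state $m$ has a set $\Lim(m)$ of limit distributions on normal forms. Faggian~\cite{Fag22} calls \UN\ the property that every $\Lim(m)$ has a greatest element, and proves in \S5.4 of that paper:
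\[
\text{Confluence}\ \Longrightarrow\ \UN .
\]
No counterpart of Newman's Lemma accompanies this theorem, since \AST\ does not make the rewrite relation well founded. We address three questions. (1.)~Do \AST\ and \WCR\ imply \UN? This is left open in~\cite[\S4.2.3]{Fag22}. (2.)~Without termination, how much of confluence is needed? (3.)~Does it matter whether two reductions are required to meet in the same multidistribution, or only in the same distribution?

\paragraph{Content and contributions.}
For global confluence the distinction in (3.) is harmless: either version implies \UN. For local confluence it decides the answer.

\subparagraph{Joining multidistributions.}
In Section~\ref{sec:multi} we define a scale of properties $\CR\theta$, $0\le\theta\le1$. The property $\CR\theta$ asks to join only those peaks in which, after the first step, all rewritten entries have probability above $\theta$. Confluence gives $\CR0$, and local confluence gives $\CR1$.
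\begin{itemize}
\item For \emph{every} $\theta<1$, $\CR\theta$ implies \UN, with no termination hypothesis (Theorem~\ref{thm:theta}).
\item If every infinite path has probability zero, then $\CR1$ implies that each state has exactly one limit (Theorem~\ref{thm:newman}). In particular,
\[
\AST+\WCR\ \Longrightarrow\ \UN .
\]
\item No path of positive probability can be allowed (Proposition~\ref{prop:atom}), and the conclusion cannot be strengthened to confluence (Example~\ref{ex:notCR}).
\end{itemize}

\subparagraph{Joining distributions.}
In Section~\ref{sec:flat} we identify states that have the same underlying distribution; this is called \emph{flat} equality.
\begin{itemize}
\item \AST\ and flat local confluence do \emph{not} imply \UN, even for finite systems with rational probabilities (Theorem~\ref{thm:dice}).
\item It suffices to join the peaks that stop once the probability of not being in normal form is at most $\theta$, if and only if $\theta<\half$ (Theorem~\ref{thm:half}).
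\item One-step peaks suffice if their valleys are short on average (Theorem~\ref{thm:valley}). As a consequence, the flat Newman's Lemma holds for the systems of expected termination time at most $K$ if and only if $K<2$ (Corollary~\ref{cor:two}).
\end{itemize}

\subparagraph{Term rewriting.}
Section~\ref{sec:trs} derives a critical pair theorem for linear non-erasing probabilistic term rewrite systems, and shows that none of these syntactic conditions can be dropped.

\subsection{Motivations and Background}

\begin{exa}[Two rules, two results]\label{ex:golden}
Let $p=(\sqrt5-1)/2$, so that $p+p^2=1$, and put $q=1-p$. Consider
\[
a\to[p\,a,\ q\,\T],\qquad a\to[p\,a,\ q\,\F].
\]
The system is \AST. Repeating the first rule yields $\T$ almost surely, and repeating the second yields $\F$. Now apply the rules in the order first--second--second, and in the order second--first--first. We obtain
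\[
[p^3a,\ q\,\T,\ qp\,\F,\ qp^2\,\F]\qquad\text{and}\qquad[p^3a,\ q\,\F,\ qp\,\T,\ qp^2\,\T].
\]
These are the same distribution, so the only peak of the system is joinable up to flat equality.
\end{exa}

In this example a large weight is compensated by a sum of smaller ones. Multidistributions do not allow this, because weights only decrease and are never added. We may therefore discard all entries of weight at most $\eps$ and still have a rewrite system. Under \AST\ the truncated system \emph{terminates}, and well-founded induction becomes available again.

\subsection{Related work}

We work in the framework of Faggian~\cite{Fag22}, whose multidistributions come from Avanzini, Dal Lago and Yamada~\cite{ALY20}. The local criteria in~\cite{Fag22}, used also by Faggian and Guerrieri~\cite{FG22}, are of the Random Descent kind: they compare observations after equal numbers of steps. Faggian also shows that \AST\ does not give \UN\ if local peaks are only required to have a common limit distribution. Section~\ref{sec:flat} strengthens that counterexample to finite valleys.

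The closest positive result is due to D\'iaz-Caro and Mart\'inez~\cite{DM18}. They prove a Newman's Lemma, with flat joinability, for systems that have \emph{no} infinite path. Kirkeby and Christiansen~\cite{KC17} treat almost surely terminating systems without non-deterministic choice. The lack of a Newman's Lemma under \AST\ is cited by Kassing, Frohn and Giesl~\cite{KFG24,KG25} as an obstacle in comparing innermost and full termination; see Example~\ref{ex:innermost}.

Several of our tools have classical counterparts. Resolving peaks modulo small terms is the principle of the diamond lemmas for power series~\cite{Hel07,CCM24}. The functions $V_u$ below are the value functions of Markov decision processes~\cite{Put94}. The labels in Theorem~\ref{thm:valley} are modelled on van Oostrom's decreasing diagrams~\cite{vO94}. The identity behind Example~\ref{ex:golden} is familiar from expansions in non-integer bases~\cite{EJK90}.

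\section{Probabilistic Abstract Rewrite Systems}\label{sec:pars}

\subsection{Basics on multidistributions}

Let $A$ be a countable set. A \emph{multidistribution} $m=[p_ia_i\mid i\in I]$ is a finite multiset of \emph{entries} $p_ia_i$, with $a_i\in A$, \emph{weights} $p_i\in(0,1]$, and $\|m\|=\sum_ip_i\le1$. We write $[a]$ for $[1a]$, $m+n$ for multiset union, and $q\cdot m$ for the result of multiplying all weights by $q$. The underlying subdistribution is $\dst m(a)=\sum_{i:a_i=a}p_i$. We put
\[
\dist(m,n)=\sum_{a\in A}|\dst m(a)-\dst n(a)|,
\]
and call $m$ and $n$ \emph{flat equal} if $\dist(m,n)=0$. For $\eps>0$, the \emph{truncation} $m|_\eps$ consists of the entries of $m$ of weight greater than $\eps$.

\subsection{Reductions and limits}

A \emph{probabilistic abstract rewrite system} (PARS) is a set of \emph{steps} $a\to\alpha$, where $a\in A$ and $\alpha$ is a multidistribution with $\|\alpha\|=1$. In~\cite{Fag22} the elements of $\alpha$ are distinct. We do not require this, but our counterexamples satisfy it. An element with no step is \emph{normal}, and $\NF$ is the set of normal elements. We write $\nf m$ for the restriction of $\dst m$ to $\NF$, and $\live(m)$ for the total weight of the non-normal entries of $m$.

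\paragraph{Two liftings.}
If $a\to\alpha$, we write
\[
m+[pa]\ \one\ m+p\cdot\alpha,
\]
and call $p$ the \emph{weight} of this step. A \emph{reduct} of $m$ is any $s$ with $m\one^*s$. The lifting used in~\cite{Fag22} is $m\full n$: all the non-normal entries of $m$ are rewritten once, each by a step of its own choice, and the normal entries are kept.

A reduction $m\one^*s$ is described by a finite forest. Its roots are the entries of $m$, the children of a rewritten entry are the entries that replace it, and its leaves are the entries of $s$. The steps can be performed in any order that puts parents before children.

\begin{fact}\label{fact:forest}
\leavevmode
\begin{enumerate}
\item Weights do not increase along a branch, and normal entries are never modified.
\item The reducts of $m+n$ are the sums of a reduct of $m$ and a reduct of $n$. The reducts of $q\cdot m$ are the $q\cdot s$ with $m\one^*s$.
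\item We have ${\full}\subseteq{\one^*}$. Conversely, the forest of any reduction $m\one^*s$ extends to the forest of a reduction $m\full^*t$, so that $s\one^*t$.
\end{enumerate}
\end{fact}
\begin{proof}
Only the converse in (3) needs an argument. Let $n$ be the depth of the forest. Expand non-normal leaves of depth less than $n$ until there are none, and perform the steps level by level.
\end{proof}

\paragraph{Limits.}
A \emph{sequence} from $m$ is an infinite reduction $m=m_0\full m_1\full\cdots$. Its \emph{limit} is the pointwise supremum of the $\nf{m_n}$, and $\Lim(m)$ is the set of all such limits, ordered pointwise. The PARS is \UN\ if every $\Lim(m)$ has a greatest element. It is \AST\ if $\live(m_n)\to0$ for every sequence. In that case all limits of $m$ have mass $\|m\|$, so \UN\ says that $m$ has exactly one limit. The \emph{expected termination time} of a sequence is $\sum_n\live(m_n)$, the total weight of the steps it performs.

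\paragraph{Paths.}
An \emph{infinite path} consists of steps $a_n\to\alpha_n$ and of an entry $p_na_{n+1}$ of each $\alpha_n$. Its \emph{probability} is $\prod_np_n$. We call a PARS \emph{non-atomic} if all its infinite paths have probability $0$.

\AST\ implies non-atomicity, since a sequence that follows a path of probability $q$ keeps $\live(m_n)\ge q$. The converse is far from true. If the weights other than $1$ in the right-hand sides are bounded away from $1$, non-atomicity only says that there is no infinite chain of steps $a_n\to[a_{n+1}]$.

\subsection{Notions of joinability}

As in~\cite{Fag22}, a PARS is \emph{confluent} if $m\full^*s$ and $m\full^*r$ imply $s\full^*s'$ and $r\full^*r'$ for some $s'=r'$. It is \WCR\ if this holds whenever $m\full s$ and $m\full r$. \emph{Flat confluence} and \emph{flat} \WCR\ only ask that $s'$ and $r'$ be flat equal. Our positive results need less than an exact meeting.

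\begin{defi}[Asymptotic joinability]
We write
\begin{itemize}
\item $s\downarrow r$ if for every $\eps>0$ there are reducts $s'$ of $s$ and $r'$ of $r$ with $s'|_\eps=r'|_\eps$;
\item $s\fjoin r$ if for every $\eta>0$ there are reducts $s'$ of $s$ and $r'$ of $r$ with $\dist(s',r')\le\eta$.
\end{itemize}
\end{defi}

\begin{rem}[Checking \WCR]\label{rem:balanced}
Suppose that for every peak $\alpha\leftarrow a\to\beta$ there is $n$ such that $\alpha\full^ns$ and $\beta\full^nr$ with $s,r$ equal (resp.\ flat equal). Such a valley can be prolonged, by using on both sides one fixed step for each element. Hence the valleys for the finitely many entries of a multidistribution can be given the same length and added. The PARS is therefore \WCR\ (resp.\ flat \WCR).
\end{rem}

\subsection{Stable systems}

For $u\in\NF$, let
\[
V_u(m)=\sup\{\nf s(u)\mid m\one^*s\},\qquad V_u(a)=V_u([a])\in[0,1].
\]
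By Fact~\ref{fact:forest}, the supremum is the same over $\full^*$, and:
\begin{itemize}
\item $V_u([p_ia_i\mid i\in I])=\sum_ip_iV_u(a_i)$; in particular $|V_u(m)-V_u(n)|\le\dist(m,n)$;
\item if $m\one^*s$, then $\nf m(u)\le V_u(s)\le V_u(m)$;
\item if $a$ is not normal, then $V_u(a)=\sup_{a\to\beta}V_u(\beta)$.
\end{itemize}
We call the PARS \emph{stable} if $V_u(s)=V_u(m)$ whenever $m\one^*s$ and $u\in\NF$. This is a reformulation of Faggian's Limit Property, and the next lemma is a form of the argument in~\cite[\S\S5.3--5.4]{Fag22}.

\begin{lem}[Greatest limit]\label{lem:stable}
A stable PARS is \UN. The greatest element of $\Lim(m)$ is $u\mapsto V_u(m)$.
\end{lem}
\begin{proof}
Every limit of $m$ lies below this function. We may assume $\NF\neq\emptyset$. Let $u_1,u_2,\dots$ list $\NF$, each element occurring infinitely often. Put $s_0=m$, and choose $s_{n-1}\full^+s_n$ with
\[
\nf{s_n}(u_n)\ge V_{u_n}(s_{n-1})-1/n=V_{u_n}(m)-1/n .
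\]
The concatenation of these reductions has limit $u\mapsto V_u(m)$.
\end{proof}

\section{Local Confluence on Multidistributions}\label{sec:multi}

\subsection{Truncated rewriting}

For $\eps>0$, define a relation on the multidistributions whose weights all exceed $\eps$ by
\[
m+[pa]\ \one_\eps\ m+(p\cdot\alpha)|_\eps\qquad\text{if }a\to\alpha .
\]

\begin{lem}[Truncation]\label{lem:trunc}
\leavevmode
\begin{enumerate}
\item The $\one_\eps$-reducts of $m|_\eps$ are exactly the $s|_\eps$ with $m\one^*s$. Hence $s\downarrow r$ if and only if, for every $\eps$, $s|_\eps$ and $r|_\eps$ have a common $\one_\eps$-reduct.
\item If every $\one_\eps$ is confluent, the PARS is stable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A $\one$-step of weight greater than $\eps$ induces a $\one_\eps$-step on truncations, and every $\one_\eps$-step from a truncation is induced in this way. A step of weight at most $\eps$ leaves the truncation unchanged, because weights do not increase.

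(2) Let $s$ and $r$ be reducts of $m$, and take $\eps$ smaller than all weights in $r$. By (1) and confluence, $s$ and $r$ have reducts with $s'|_\eps=r'|_\eps$. The normal entries of $r$ persist in $r'|_\eps$, and so they occur in $s'$. Thus $V_u(s)\ge\nf r(u)$. Taking the supremum over $r$ gives $V_u(s)\ge V_u(m)$.
\end{proof}

\subsection{Confluence above a threshold implies \texorpdfstring{\UN}{UN}}

\begin{defi}[The scale $\CR\theta$]
Let $\theta\in[0,1]$. We call $s$ a \emph{$\theta$-local reduct} of $a$ if $a\to\alpha$ for some $\alpha$ that reduces to $s$ by steps of weight greater than $\theta$. A PARS satisfies $\CR\theta$ if $s\downarrow r$ for any two $\theta$-local reducts $s,r$ of the same element.
\end{defi}

The condition becomes weaker as $\theta$ grows. Confluence implies $\CR0$, by Fact~\ref{fact:forest}(3). At the other end, $\CR1$ concerns only the peaks $\alpha\leftarrow a\to\beta$, and it follows from \WCR. If all probabilistic choices are fair coins, then $\CR{1/2}$ concerns the reductions that end at the first coin toss, or before it.

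\begin{thm}[Localization]\label{thm:theta}
Let $\theta<1$. A PARS satisfies $\CR\theta$ if and only if every $\one_\eps$ is confluent. In that case it is stable, and hence \UN.
\end{thm}
\begin{proof}
The ``if'' direction and the last sentence follow from Lemmas~\ref{lem:trunc} and~\ref{lem:stable}. Assume $\CR\theta$ and fix $\eps$. Call a truncated multidistribution \emph{confluent} if any two of its $\one_\eps$-reducts have a common $\one_\eps$-reduct. Entries are rewritten independently, so a sum of confluent multidistributions is confluent. For the same reason we have:
\begin{quote}
$(*)$ If $\ell$ is confluent, $\ell\one_\eps^*\ell'$ and $h+\ell\one_\eps^*x$, then $h+\ell'$ and $x$ have a common $\one_\eps$-reduct.
\end{quote}
Indeed, write $x=x_h+x_\ell$ with $h\one_\eps^*x_h$ and $\ell\one_\eps^*x_\ell$, join $\ell'$ and $x_\ell$ in $y$, and take $x_h+y$.

We prove by induction on $n$ that $[wa]$ is confluent whenever $w>\eps$ and $w\theta^n\le\eps$. Since $\theta<1$, this covers all entries. The case $n=0$ is vacuous.

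Let $w\theta^{n+1}\le\eps$, and write $\bar x$ for $(w\cdot x)|_\eps$. Two $\one_\eps$-reducts of $[wa]$ have the form $\bar s$ and $\bar r$, with $[a]\one^*s$ and $[a]\one^*r$. We may assume that both reductions are nonempty. In the tree of $[a]\one^*s$, delete all proper descendants of the nodes of weight at most $\theta$. The leaves of the remaining tree form a $\theta$-local reduct $s_0$ of $a$. Write $s_0=h+\ell$, where $h$ consists of the entries of weight greater than $\theta$. These are leaves of the original tree, so $s=h+\ell'$ with $\ell\one^*\ell'$.

All weights in $\bar\ell$ are at most $w\theta$, so $\bar\ell$ is confluent by the induction hypothesis. By $(*)$, every $\one_\eps$-reduct of $\bar s_0$ is joinable with $\bar s$. In the same way we obtain a $\theta$-local reduct $r_0$ of $a$ such that every $\one_\eps$-reduct of $\bar r_0$ is joinable with $\bar r$.

Apply $s_0\downarrow r_0$ with the threshold $\eps/w$. This gives a common $\one_\eps$-reduct $x$ of $\bar s_0$ and $\bar r_0$. Then $x$ and $\bar s$ have a common reduct $y$. As $y$ is a reduct of $\bar r_0$, it has a common reduct with $\bar r$. This joins $\bar s$ and $\bar r$.
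\end{proof}

\subsection{Newman's Lemma}

Along a sequence, the multisets of normal entries increase. Their union is a countable multiset, which we call the \emph{limit multiset} of the sequence. The limit distribution is obtained from it by adding up the weights of each normal form.

\begin{lem}[Termination of truncations]\label{lem:term}
In a non-atomic PARS every $\one_\eps$ is terminating. If a sequence $\langle m_n\rangle$ has limit multiset $M$, then $M|_\eps$ is a $\one_\eps$-normal form of $m_0|_\eps$, and $m_n|_\eps=M|_\eps$ for all large $n$.
\end{lem}
\begin{proof}
An infinite $\one_\eps$-reduction gives a forest with finitely many roots, finite branching and infinitely many nodes. By K\"onig's Lemma it has an infinite branch. All weights on this branch exceed $\eps$, so it is a path of probability at least $\eps$, which is excluded.

If $m_n|_\eps$ has a non-normal entry, then $m_n|_\eps\one_\eps^+m_{n+1}|_\eps$. Hence for some $n$ all entries of $m_n|_\eps$ are normal. From then on the truncation is constant, and so equal to $M|_\eps$.
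\end{proof}

\begin{thm}[Probabilistic Newman's Lemma]\label{thm:newman}
For a non-atomic PARS the following are equivalent:
\begin{enumerate}
\item $\alpha\downarrow\beta$ for every peak $\alpha\leftarrow a\to\beta$, that is, $\CR1$;
\item every $\one_\eps$ is confluent;
\item all sequences from the same multidistribution have the same limit multiset.
\end{enumerate}
When they hold, every $\Lim(m)$ has exactly one element.
\end{thm}
\begin{proof}
$(1\Rightarrow2)$. Two $\one_\eps$-steps on different entries commute. Two steps on the same entry $wa$ replace it by $(w\cdot\alpha)|_\eps$ and $(w\cdot\beta)|_\eps$, and these are joined by applying $\alpha\downarrow\beta$ with the threshold $\eps/w$. So $\one_\eps$ is locally confluent. It is terminating by Lemma~\ref{lem:term}, hence confluent by the classical Newman's Lemma.

$(2\Rightarrow3)$. Let $M$ and $M'$ be limit multisets of sequences from $m$. For every $\eps$, both $M|_\eps$ and $M'|_\eps$ are $\one_\eps$-normal forms of $m|_\eps$, so they are equal. Hence $M=M'$.

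$(3\Rightarrow1)$. Take a sequence from $\alpha$ and one from $\beta$. Prefixed with $[a]$, they become sequences from $[a]$, so they have the same limit multiset $M$. The $\eps$-truncations of both are eventually $M|_\eps$.
\end{proof}

\begin{cor}\label{cor:answer}
\AST\ and \WCR\ imply \UN. More generally, in a non-atomic \WCR\ system all sequences from $m$ have the same limit; so if one of them terminates with probability $1$, all do.
\end{cor}

\subsection{Can the hypothesis or the conclusion be improved?}

Non-atomicity is the weakest condition on the probabilities along paths under which the theorem holds.

\begin{prop}[One atom is enough]\label{prop:atom}
Let $p_0,p_1,\ldots\in(0,1]$ with $\prod_np_n>0$. There is a \WCR\ system which is not \UN, and whose only infinite paths of positive probability are the tails of one path with weights $p_0,p_1,\dots$
\end{prop}
\begin{proof}
Put $w_n=p_0\cdots p_{n-1}$, $w=\lim w_n$, $d_n=w_n-w_{n+1}$ and $e_n=w_n-w$. Let $\T,\F,\bot$ be normal, and let $u_n$ be $\T$ for even $n$ and $\F$ for odd $n$. The steps are
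\begin{gather*}
b_n\to\tfrac1{w_n}\cdot[w_{n+1}b_{n+1},\ d_n\bot],\qquad
b_n\to\tfrac1{w_n}\cdot[w\,u_n,\ e_ng_n],\\
g_n\to\tfrac1{e_n}\cdot[e_{n+1}g_{n+1},\ d_n\bot].
\end{gather*}
Entries of weight $0$ are omitted, and $g_n$ exists only if $e_n>0$. Both sides of the peak at $b_n$ reduce in two $\full$-steps to
\[
\tfrac1{w_n}\cdot[w\,u_n,\ e_{n+2}g_{n+2},\ d_{n+1}\bot,\ d_n\bot],
\]
because $u_{n+2}=u_n$. So \WCR\ holds by Remark~\ref{rem:balanced}. Infinite paths through the $g_n$ have probability $0$, since $e_n\to0$. Using the second step at $b_0$, or at $b_1$, gives two distinct limits of $[b_0]$ of mass $1$. One gives probability $w$ to $\T$, the other to $\F$.
\end{proof}

For $p_n=1$ this is the classical counterexample to ``local confluence implies confluence''~\cite{Hue80}. In particular, Theorem~\ref{thm:theta} fails at $\theta=1$.

\begin{exa}[\AST\ and \WCR\ do not imply confluence]\label{ex:notCR}
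For $i\in\{0,1\}$ take
\[
b_i\to[\half b_{1-i},\half\bot],\qquad b_i\to[c_i],\qquad c_i\to[\half c_i,\half\bot].
\]
The system is \AST. Both sides of the peak at $b_i$ reach $[\frac14c_i,\frac14\bot,\half\bot]$ in two $\full$-steps, so it is \WCR. However, $[b_0]$ reduces to $[c_0]$ and to $[\half c_1,\half\bot]$. Every reduct of the former contains $c_0$, and no reduct of the latter does. So the system is not even flat confluent. By Theorem~\ref{thm:newman}, it satisfies every $\CR\theta$.
\end{exa}

\section{Local Confluence on Distributions}\label{sec:flat}

\subsection{Failure of Newman's Lemma}

Example~\ref{ex:golden} is flat \WCR\ by Remark~\ref{rem:balanced}, so it already refutes the flat version of Corollary~\ref{cor:answer}. Its irrational probabilities are not essential.

\begin{thm}[Flat local confluence is not enough]\label{thm:dice}
For every $\theta>0$ there is a finite PARS, with rational probabilities and bounded expected termination time, which is flat \WCR\ but not \UN. Moreover, any two $\theta$-local reducts of the same element have flat equal reducts.
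\end{thm}
\begin{proof}
Take $k\ge2$ with $p:=1/(k+1)\le\theta$. The system $\mathcal D_k$ has the steps
\[
a_i\to\alpha_u:=[p\,a_1,\dots,p\,a_k,\ p\,u]\qquad(1\le i\le k,\quad u\in\{\T,\F\}).
\]
Every sequence from $[a_i]$ has expected termination time $k+1$. Always choosing $u=\T$, or always $u=\F$, gives two distinct limits. The only $\theta$-local reducts are $\alpha_\T$ and $\alpha_\F$, and we join them by two $\full$-steps on each side.

From $\alpha_\T$, always choose $\F$. The total weight of $\T$ stays $p$. From $\alpha_\F$, choose $\T$ at all $k$ non-normal entries in the first step. In the second step choose $\T$ at exactly $k+1$ of the $k^2$ non-normal entries. The total weight of $\T$ becomes
\[
kp^2+(k+1)p^3=(k+1)p^2=p .
\]
The non-normal entries are the same on both sides, so the weights of $\F$ agree too. We conclude by Remark~\ref{rem:balanced}.
\end{proof}

Thus Theorem~\ref{thm:theta} has no flat version for any $\theta>0$. The next example will show that the constants in the rest of this section are optimal.

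\begin{exa}[The borderline system]\label{ex:border}
For each rational $x\in(0,\half)$ take the step
\[
a\to\alpha_x:=[\half a,\ x\,\T,\ (\half-x)\,\F].
\]
Every sequence from $[a]$ has expected termination time $2$. Repeating the step $x$ yields $\T$ with probability $2x$, so \UN\ fails. Given $x<y$, choose $n$ with $(y-x)/(1-2^{-n})<\half$. Then choose rationals $x',y'\in(0,\half)$ with $(1-2^{-n})(x'-y')=y-x$. Apply $n$ times the step $x'$ to $\alpha_x$, and $n$ times the step $y'$ to $\alpha_y$. The resulting weights of $\T$ are $x+(1-2^{-n})x'$ and $y+(1-2^{-n})y'$, which are equal. So the system is flat \WCR.
\end{exa}

\subsection{Confluence up to one half implies \texorpdfstring{\UN}{UN}}

In the flat setting, the threshold has to bear on the total non-normal weight, and not on single entries.

\begin{defi}[The scale $\FCR\theta$]
Let $\theta\in[0,1]$. We call $m_n$ a \emph{$\theta$-early reduct} of $a$ if $[a]\full m_1\full\cdots\full m_n$, where $n\ge1$ and $\live(m_i)>\theta$ for $1\le i<n$. A PARS satisfies $\FCR\theta$ if $s\fjoin r$ for any two $\theta$-early reducts $s,r$ of the same element.
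\end{defi}

Again the condition becomes weaker as $\theta$ grows, and flat confluence implies $\FCR0$.

\begin{thm}[Flat localization]\label{thm:half}
If $\theta<\half$, every PARS that satisfies $\FCR\theta$ is stable, and hence \UN. For \AST\ systems the converse holds too. If $\theta\ge\half$, then $\FCR\theta$ does not imply \UN, even under \AST.
\end{thm}
\begin{proof}
Let $\theta<\half$. Fix $u\in\NF$, write $V=V_u$, and put
\[
\Lambda=\sup\{V(a)-V(s)\mid a\in A,\ [a]\one^*s\}\le1 .
\]
Since $V$ is linear and normal entries are not rewritten,
\begin{equation}\label{eq:loss}
m\one^*m'\quad\text{implies}\quad V(m')\ge V(m)-\Lambda\cdot\live(m).
\end{equation}
Let $[a]\full^+s$ and $[a]\full^+r$. Let $s_0$ be the first term after $[a]$ in the reduction to $s$ with $\live(s_0)\le\theta$, or $s_0=s$ if there is none. Define $r_0$ likewise. Both are $\theta$-early reducts of $a$.

In either case $V(s)\ge V(s_0)-\theta\Lambda$, by~\eqref{eq:loss}. Moreover, every reduct $r'$ of $r_0$ satisfies
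\[
V(r')\ge\nf r(u)-\theta\Lambda .
\]
This is clear if $r_0=r$, and otherwise it follows from~\eqref{eq:loss} and $V(r_0)\ge\nf r(u)$.

Given $\eta>0$, choose reducts $s'$ of $s_0$ and $r'$ of $r_0$ with $\dist(s',r')\le\eta$. Then
\[
V(s)\ \ge\ V(s')-\theta\Lambda\ \ge\ V(r')-\eta-\theta\Lambda\ \ge\ \nf r(u)-\eta-2\theta\Lambda .
\]
Let $\eta\to0$ and take the supremum over $r$. We get $V(a)-V(s)\le2\theta\Lambda$. By Fact~\ref{fact:forest}(3) and monotonicity of $V$, the same bound holds for every reduct $s$ of $[a]$. So $\Lambda\le2\theta\Lambda$, whence $\Lambda=0$. Stability follows from~\eqref{eq:loss}.

Conversely, assume \AST\ and \UN. Any two $\full^*$-reducts of $[a]$ start sequences whose underlying distributions converge in total variation to the unique limit of $[a]$. So they are related by $\fjoin$.

Finally, for $\theta\ge\half$, the $\theta$-early reducts of $a$ in Example~\ref{ex:border} are the $\alpha_x$. That system therefore satisfies $\FCR\theta$.
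\end{proof}

\begin{rem}[Other variants of confluence]
Faggian's theorem also holds for two weaker notions, $\mathtt{obs}$-confluence and skew confluence, which compare only the normal parts of reducts. These cannot be localized on either scale. For $0<p<1$ with $p\le\theta$, take $a\to[p\,b,(1-p)\bot]$, $a\to[p\,c,(1-p)\bot]$, $b\to[\T]$ and $c\to[\F]$. The $\theta$-local and $\theta$-early reducts of $a$ all have the same normal part, but \UN\ fails. On the other hand, Theorem~\ref{thm:half} covers systems that satisfy none of the variants of confluence, such as the one in~\cite[\S A.1]{Fag22}.
\end{rem}

\subsection{Short valleys and expected termination time}

We return to one-step peaks, and constrain one side of their valleys.

\begin{thm}[Short valleys]\label{thm:valley}
Label the steps of a PARS in a well-founded order, and fix $\lambda_i\in[0,1)$ for each label $i$. Assume the following for every peak $\alpha\leftarrow a\to\beta$ with $\alpha\neq\beta$, where $i$ is the label of $a\to\alpha$, and for every $\eta>0$. There are reductions $\alpha\one^*s$ and $\beta\one^*r$ with $\dist(s,r)\le\eta$, such that in $\beta\one^*r$
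\begin{itemize}
\item all steps have label at most $i$, and
\item the steps with label $i$ have total weight at most $\lambda_i$.
\end{itemize}
Then the PARS is stable, and hence \UN.
\end{thm}
\begin{proof}
Fix $u$ and write $V=V_u$. Call $V(a)-V(\alpha)\in[0,1]$ the \emph{loss} of the step $a\to\alpha$. By linearity, a $\one$-step of weight $p$ decreases $V$ by $p$ times the loss of the step it uses. So it suffices to show that all losses vanish.

We argue by induction on $i$. Let $\delta$ be the supremum of the losses of the steps with label $i$, and let $a\to\alpha$ be such a step. For $a\to\beta$ with $\beta\ne\alpha$, take a valley as in the hypothesis. Steps with smaller labels have no loss, so
\[
V(\beta)\ \le\ V(r)+\lambda_i\delta\ \le\ V(s)+\eta+\lambda_i\delta\ \le\ V(\alpha)+\eta+\lambda_i\delta .
\]
Hence $V(\beta)\le V(\alpha)+\lambda_i\delta$, and this also holds for $\beta=\alpha$. Taking the supremum over $\beta$ gives $V(a)-V(\alpha)\le\lambda_i\delta$. So $\delta\le\lambda_i\delta$, and $\delta=0$.
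\end{proof}

The value $\lambda_i=1$ is not admissible: in Example~\ref{ex:golden}, each side of the valley has weight $p+p^2=1$.

Since $V$ depends only on the underlying distribution, the proof is unchanged if valleys may split and merge entries, as they do in~\cite{DM18}. If there is no infinite path, label each step by its source, order the sources by reachability, and take $\lambda_i=0$. This recovers the uniqueness of results given by the Newman's Lemma of~\cite{DM18}.

Call a step a \emph{choice} if its source has at least two steps. The \emph{expected number of choices} of a sequence is the total weight of the choices it performs. It is at most the expected termination time.

\begin{cor}[Flat Newman's Lemma]\label{cor:two}
Let $K<2$. Suppose that every sequence from any $[a]$ has expected number of choices at most $K$, and that $\alpha\fjoin\beta$ for every peak $\alpha\leftarrow a\to\beta$. Then the PARS is \UN.

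On the other hand, there is a flat \WCR\ system of expected termination time $2$ which is not \UN. For every $K>2$ there is a finite such system of expected termination time at most $K$.
\end{cor}
\begin{proof}
Give label $1$ to the choices and label $0$ to the other steps. In a peak with $\alpha\ne\beta$, both steps are choices. By Fact~\ref{fact:forest}(3), any reduction $[a]\one\beta\one^*r$ extends to a sequence from $[a]$. So the choices in $\beta\one^*r$ have total weight at most $K-1<1$, and Theorem~\ref{thm:valley} applies.

The first negative statement is Example~\ref{ex:border}. For the second, use the two rules of Example~\ref{ex:golden}, with $p$ the positive root of $p+p^2+\dots+p^n=1$, $n\ge2$. The peak is joined up to flat equality by applying $n$ times the other rule on each side. The expected termination time is $1/(1-p)$, which tends to $2$ as $n\to\infty$.
\end{proof}

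\section{An Application: Critical Pairs}\label{sec:trs}

A \emph{probabilistic term rewrite system} (PTRS) over a countable signature is a set of rules $l\to\rho$ with $\rho=[p_it_i\mid i\in I]$ and $\|\rho\|=1$. Here $l$ is not a variable, and the variables of each $t_i$ occur in $l$. Contexts and substitutions act on multidistributions entry by entry. The steps of the associated PARS are $C[l\sigma]\to C[\rho\sigma]$.

The system is \emph{linear} if no variable is repeated in an $l$ or in a $t_i$. It is \emph{non-erasing} if in each rule every variable of $l$ occurs in every $t_i$. Let $l\to\rho$ and $l'\to\rho'$ be rules renamed apart, let $l=C[t]$ with $t$ not a variable, and let $\sigma$ be a most general unifier of $t$ and $l'$. Then $(\rho\sigma,\,C[\rho']\sigma)$ is a \emph{critical pair}.

\begin{thm}[Critical pairs]\label{thm:cp}
Let $R$ be a linear non-erasing PTRS such that $s\downarrow r$ for every critical pair $(s,r)$. Assume that $R$ is \AST, or that $R$ is finite and its rules of the form $l\to[t]$ form a terminating term rewrite system. Then every multidistribution has exactly one limit.
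\end{thm}
\begin{proof}
Either assumption makes $R$ non-atomic, so by Theorem~\ref{thm:newman} it suffices to check $\CR1$. We follow the classical case analysis~\cite{Hue80}. Consider two steps from the same term, by rules with weights $(p_i)_i$ and $(q_j)_j$.

If the redexes are disjoint, contract the other redex in every entry. Both sides give the same terms, with weights $p_iq_j$.

Suppose that the first step is $C[l\sigma]\to[p_iC[t_i\sigma]]_i$, and that the second takes place inside $\sigma(x)$, for a variable $x$ of $l$. Let $\sigma_j$ be $\sigma$ with $\sigma(x)$ replaced by its $j$-th outcome. As $x$ occurs once in $l$, the second step gives $[q_jC[l\sigma_j]]_j$. As $x$ occurs exactly once in each $t_i$, both sides reduce to $[p_iq_jC[t_i\sigma_j]]_{i,j}$.

Otherwise, up to symmetry, the two sides are an instance of a critical pair in a context. Contexts and substitutions preserve steps and weights, so they preserve $\downarrow$.
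\end{proof}

Both halves of linearity are needed. Let $\mathsf c\to[\third\mathsf c_1,\third\mathsf c_2,\third\mathsf c_3]$. If we add $\mathsf{dup}(x)\to[\mathsf{pair}(x,x)]$, then $[\mathsf{dup}(\mathsf c)]$ has two limits of mass $1$; this is the well-known conflict between copying and sampling~\cite[\S1.1]{Fag22}. If we add instead $\mathsf{eq}(x,x)\to[\T]$, the same holds for $[\mathsf{eq}(\mathsf c,\mathsf c)]$. Erasure is an obstacle for a different reason: it turns flat equality into equality.

\begin{exa}[One erasing rule]\label{ex:erase}
For $u\in\{\T,\F\}$ let $\hat u=\fst(\fst(u,\mathsf c),\mathsf c)$. Consider the linear system
\[
\fst(x,y)\to[x],\qquad
\mathsf c\to[\third\mathsf c_1,\third\mathsf c_2,\third\mathsf c_3],\qquad
a_i\to[\third a_1,\third a_2,\third\hat u]\quad(i=1,2;\ u=\T,\F).
\]
The only nontrivial critical pairs come from the two rules for $a_i$. Follow the valley of $\mathcal D_2$ from Theorem~\ref{thm:dice}, leaving the terms $\hat u$ untouched. The two sides become flat equal, with the same entries $a_i$, and the other entries have the form $3^{-j}\hat u$ with $j\in\{1,2,3\}$. In such an entry, rewrite $3-j$ occurrences of $\mathsf c$ and then erase. This yields $3^{3-j}$ copies of $\frac1{27}u$. Now the two sides are \emph{equal}, so all critical pairs have a common reduct.

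Give cost $7$ to each occurrence of an $a_i$, and cost $1$ to each occurrence of $\fst$ or $\mathsf c$. Every step lowers the expected cost by at least $1$, so the system is \AST. Yet $[a_1]$ converges to $\T$ almost surely along one sequence, and to $\F$ along another.
\end{exa}

Kassing, Frohn and Giesl~\cite{KFG24} prove that innermost \AST\ implies \AST\ for linear non-overlapping systems. They ask whether ``non-overlapping'' can be weakened to ``locally confluent overlay'', where \emph{overlay} means that rules overlap only at the root. The question is still open in~\cite{KG25}. The answer is negative if local confluence means that critical pairs are joinable, or that local peaks are joinable as distributions.

\begin{exa}[Innermost and full termination]\label{ex:innermost}
Add to Example~\ref{ex:erase} the rules
\[
f(x)\to[\half g(x),\half h(x)],\qquad g(\T)\to[f(a_1)],\qquad h(\F)\to[f(a_1)].
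\]
This is a linear overlay system with the same nontrivial critical pairs. All its local peaks have flat equal reducts, by the proof of Theorem~\ref{thm:cp}: a step inside an erased argument only splits weights.

The system is not \AST. From $f(a_1)$, rewrite at the root, and then always choose $\T$ below $g$ and $\F$ below $h$. No normal form is ever reached.

It is innermost \AST. Extend the costs by charging $10$ for each $f$, and $18$ for each $g$ or $h$ that heads a non-normal subterm. In an innermost step from $f(v)$, the argument $v$ is normal, so at least one of $g(v)$ and $h(v)$ is normal. The expected cost thus drops from $10$ to at most $9$. The last two rules lower the cost from $18$ to $17$. An occurrence of $g$ or $h$ above a redex already costs $18$, so its cost cannot grow. Hence every innermost step lowers the expected cost by at least $1$.
\end{exa}

\section{Conclusions}\label{sec:conclusions}

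The hypothesis of ``confluence implies \UN'' can be made local, to an extent that depends on how states are compared. On multidistributions, every threshold $\theta<1$ on weights works. Single steps are enough when infinite paths have probability zero, and this gives Newman's Lemma under \AST. On distributions, Newman's Lemma fails. What remains true is governed by three optimal constants: $\half$ for the non-normal weight, $1$ for the weight of a valley, and $2$ for the expected termination time.

\paragraph{Further work.}
Truncation relies on probabilities being discrete, and we have not considered steps to continuous distributions. We have also not settled the question of~\cite{KFG24} in its strictest reading, where all local peaks are required to be joinable as multidistributions. By Theorem~\ref{thm:newman}, it amounts to asking whether innermost \AST\ implies non-atomicity for such linear overlay systems.

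\end{document}
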